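\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\co}{{\rm co}}
\newcommand{\ra}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\Sec}[1]{\refstepcounter{section}\section*{\normalsize\sc\centering\thesection. #1}}

\begin{document}

\begin{center}
{\large\bf EXISTENCE OF STRONG CONNECTIONS ON COALGEBRA BUNDLES AND QUANTUM HOMOGENEOUS SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a necessary and sufficient condition for a copointed coalgebra bundle with bijective entwining to have a strong connection. We construct a Hopf algebra that is faithfully flat over a coideal subalgebra on one side and not flat on the other, which answers a question of Skryabin. For the Podle\'s spheres $S^2_{q,s}$, over any field and for any $q\neq0$, we show that a monopole exists if and only if $1+q^{2n}s^2\ne0$ for all $n\in\Z$. For $s^2=-1$ and $q$ not a root of unity the bundle is faithfully flat on both sides but has no strong connection. This answers a question of Masuoka.
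\end{abstract}

\Sec{Introduction}

In \cite{BM} Brzezi\'nski and Majid developed a gauge theory in which a coalgebra replaces the structure group. They used it to construct a monopole, that is, a strong connection, on the complex Podle\'s spheres $S^2_{q,s}$ with $s\in[0,1]$. Their connection is given by a formula with denominators $1+q^{2n}s^2$, $n\in\Z$. The later theory of characteristic classes \cite{BH} takes a strong connection as its input, so it matters to know when one exists. Schauenburg and Schneider \cite{SS} proved existence for faithfully flat Hopf-Galois extensions with bijective antipode, and for Galois extensions by a cosemisimple quotient coalgebra of a complex Hopf algebra with bijective antipode. They left the general problem open, even for quantum homogeneous spaces. The statement one would hope for is that every faithfully flat quantum homogeneous space has a strong connection. We show that this is false and find the correct condition.

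Section~2 contains the criterion, Theorem~\ref{main}. Over a perfect field, a strong connection exists exactly when the total space is coflat and the modules associated to the simple comodules are flat. The case of an arbitrary field reduces to this one. Necessity is known from \cite{BH,SS}, and the contribution here is sufficiency. The theorem also shows that, for faithfully flat bundles, the two conditions singled out in the introduction of \cite{SS} are equivalent. These are equivariant projectivity and injectivity of all entwined modules. For a finite-dimensional coalgebra the criterion decides which of the Galois products of \cite[Theorem~2.6]{BM} carry a strong connection, provided they are copointed with bijective entwining.

In Section~3 we apply this to homogeneous bundles. If the quantum group has finite global dimension, the condition becomes faithful flatness on both sides together with finite global dimension of the base. If the quantum group is cosemisimple, the sufficient condition of \cite{SS} turns out to be necessary. The problem is thereby tied to two questions recorded as open in \cite{Sk}. Masuoka \cite[Question~1.9]{Mas} asked whether faithful flatness over a coideal subalgebra makes the relative Hopf modules projective. Skryabin asked whether faithful flatness over a coideal subalgebra is left-right symmetric. Section~4 answers the second question in the negative.

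Finally, Section~5 determines all $k$, $q$ and $s$ for which the Podle\'s sphere has a monopole. The poles of the formula in \cite{BM} are precisely the parameters at which no strong connection exists, invariant or not. One of them gives a negative answer to Masuoka's question, even when faithful flatness is assumed on both sides. For complex $q$ that is not a root of unity, flatness over these spheres and their exceptional parameters were studied by M\"uller and Schneider \cite{MS}, and we claim no priority for flatness statements in that case. We do not compute the admissible parameters for symmetric spaces of higher rank.

The ground field $k$ is arbitrary unless stated otherwise. We use Sweedler notation, write $M^+$ for the kernel of the counit on $M$, and write $\Omega^1P$ for the kernel of the product $P\ot P\to P$, with ${\rm d}u=1\ot u-u\ot1$. Recall that a comodule is coflat if and only if it is injective, and faithfully coflat if and only if it is an injective cogenerator. Direct sums of injective comodules are injective. A coalgebra is coseparable if it is cosemisimple after extension of scalars to the algebraic closure $\bar k$.

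\Sec{Strong connections and associated modules}

Let $P(M,C,\psi,e)$ be a copointed coalgebra bundle \cite[Section~3]{BM}. Thus $\psi:C\ot P\to P\ot C$ is an entwining, $e\in C$ is group-like, and $P$ is a right $C$-comodule by $\Delta_P(u)=\psi(e\ot u)$. The base is $M=P^{\co}$, where $X^{\co}=\{x\in X\mid\Delta_X(x)=x\ot e\}$. The coaction is left $M$-linear, and
\[\chi:P\ot_MP\to P\ot C,\qquad u\ot v\mapsto u\Delta_P(v),\]
is bijective. An entwined module is a right $P$-module and right $C$-comodule $X$ with $\Delta_X(xu)=x\sw0\psi(x\sw1\ot u)$. We use two standard facts \cite[Section~1]{SS}.
\begin{itemize}
\item[(E1)] For a right comodule $W$, the space $W\ot P$ with coaction $w\sw0\ot\psi(w\sw1\ot u)$ is entwined, and $W\mapsto W\ot P$ is left adjoint to the forgetful functor. The map $\psi$ is a morphism of entwined modules, where $P\ot C$ has coaction $\id\ot\Delta$ and action $(u\ot c)v=u\psi(c\ot v)$.
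\item[(E2)] If $P$ is faithfully flat as a left $M$-module, then $N\mapsto N\ot_MP$ is an equivalence from right $M$-modules to entwined modules, with inverse $X\mapsto X^{\co}$.
\end{itemize}
A left comodule $V$ has an associated left $M$-module $E(V)=P\Box_CV$. A right comodule $W$ has an associated right $M$-module $\bar E(W)=(W\ot P)^{\co}$.

A strong connection is a left $P$-linear projection $\Pi$ of $\Omega^1P$ with kernel $P(\Omega^1M)P$, such that $\Pi\circ{\rm d}$ is colinear and $(\id-\Pi)\circ{\rm d}$ has image in $(\Omega^1M)P$. Here the coaction on $P\ot P$ is $\psi_{23}\psi_{12}(e\ot\,\cdot\,)$, which restricts to $\id\ot\Delta_P$ on $M\ot P$. The next two lemmas are known \cite{DGH,Doi,BH}. We include the short proofs.

\begin{lemma}\label{sigma}
A strong connection exists if and only if the product $M\ot P\to P$ has a left $M$-linear, right $C$-colinear section $\sigma$ with $\sigma(1)=1\ot1$.
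\end{lemma}
\begin{proof}
Given $\Pi$, take $\sigma(u)=u\ot1+\Pi({\rm d}u)=1\ot u-(\id-\Pi){\rm d}u$. The first expression is $M$-linear and colinear, and the second lies in $M\ot P$. Given $\sigma$, put $\Pi(\sum u\ot v)=\sum u\sigma(v)$ on $\Omega^1P$. This map kills $P(\Omega^1M)P$. Since $1\ot v-\sigma(v)\in(\Omega^1M)P$, the image of $\id-\Pi$ lies in $P(\Omega^1M)P$. So $\Pi$ is a projection with the required kernel, and $\Pi({\rm d}u)=\sigma(u)-u\ot1$ gives the other two conditions.
\end{proof}

\begin{lemma}\label{doi}
Let $\psi$ be bijective. Then $P$ is an injective comodule if and only if there is a colinear $j:C\to P$ with $j(e)=1$. This does not require $\chi$ to be bijective.
\end{lemma}
\begin{proof}
If $P$ is injective, extend $e\mapsto1$ from $ke$ to $C$. Conversely, the map $C\ot P\to P$, $c\ot u\mapsto j(c)u$, is colinear. By (E1), its composite with $\psi^{-1}$ is a colinear retraction of $\Delta_P:P\to P\ot C$.
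\end{proof}

\begin{theorem}\label{main}
Let $\psi$ be bijective, and consider the following conditions.
\begin{itemize}
\item[(i)] The bundle has a strong connection.
\item[(ii)] $P$ is an injective right $C$-comodule, and $E(V)$ is a flat $M$-module for every simple left $C$-comodule $V$.
\item[(iii)] $P$ is faithfully flat as a left $M$-module, and every entwined module is an injective $C$-comodule.
\end{itemize}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Condition (iii) implies that every $E(V)$ is projective and that $P$ is also faithfully flat as a right $M$-module. If the coradical of $C$ is coseparable, in particular if $k$ is perfect, the three conditions are equivalent.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Take $\sigma$ as in Lemma~\ref{sigma} and write $\chi^{-1}(1\ot c)=c^{(1)}\ot_Mc^{(2)}$. The map $c\mapsto c^{(1)}\sigma(c^{(2)})\in P\ot P$ is well defined, is colinear for $\id\ot\Delta_P$, and sends $e$ to $1\ot1$. Apply to the first factor a linear functional with value $1$ at $1$. This gives a map $j$ as in Lemma~\ref{doi}, so $P$ is injective. Also $\sigma\Box_C\id$ makes $E(V)$ a direct summand of the free module $M\ot E(V)$.

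(ii)$\Rightarrow$(iii). The functor $E$ is exact and preserves directed unions. Flatness passes to extensions and directed unions, so every $E(V)$ is flat. In particular $P\cong E(C)$ and $P/M\cong E(C/ke)$ are flat, so $P$ is left faithfully flat. For a right $M$-module $N$, the functor $V\mapsto N\ot_ME(V)$ is exact, again because all $E(V)$ are flat. Applying it to the exact sequence $0\to V\to C\ot V\to C\ot C\ot V$ gives
\[N\ot_ME(V)\cong(N\ot_MP)\Box_CV.\]
Hence $N\ot_MP$ is coflat. By (E2), every entwined module has this form.

{\em Consequences of (iii).} The entwined module $P$ is injective, so $E$ is exact. Let $V$ be finite-dimensional and put $W=V^*$. By (E1) and (E2), naturally in $N$,
\[(N\ot_MP)\Box_CV\cong\Hom^C(W,N\ot_MP)\cong\Hom_M(\bar E(W),N).\]
The left side preserves direct sums. It is exact in $N$, since $P$ is left flat and short exact sequences of injective comodules split. So $\bar E(W)$ is finitely generated projective. Taking $N=M$ shows that $E(V)$ is its dual, and hence is also projective. An arbitrary $V$ is the union of a continuous well-ordered chain with simple factors. Then $E(V)$ is the union of such a chain with projective factors, and is projective.

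The functor $\bar E$ is exact by (E2) and preserves directed unions, so every $\bar E(W)$ is flat. The isomorphism $\psi$ identifies $\bar E(ke)\subseteq\bar E(C)$ with $M\ot e\subseteq P\ot e$. Thus $P$ and $P/M$ are flat right modules, and $P$ is right faithfully flat.

(iii)$\Rightarrow$(i). Let the coradical $C_0$ be coseparable. By the dual Wedderburn theorem \cite[Theorem~5.4.2]{Mon} there is a coalgebra retraction $\rho:C\to C_0$. Through $\rho$ we regard $C$-comodules as $C_0$-comodules. Coseparability also provides $\kappa:C_0\ot C_0\to k$ with
\[\kappa\circ\Delta=\eps,\qquad c\sw1\kappa(c\sw2\ot c')=\kappa(c\ot c'\sw1)c'\sw2 .\]
Let $f$ be an $M$-linear map between left $M$-modules with $M$-linear right $C_0$-coactions. Its average
\[\tilde f(x)=f(x\sw0)\sw0\,\kappa\bigl(f(x\sw0)\sw1\ot x\sw1\bigr)\]
is $M$-linear and $C_0$-colinear. Averaging fixes colinear maps and commutes with composition with them. So an $M$-linear section or retraction of a colinear map can be made $C_0$-colinear.

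Let $Q=\Delta_P^{-1}(P\ot C_0)$ be the socle of $P$. Both $Q\cong E(C_0)$ and $P/Q\cong E(C/C_0)$ are projective over $M$. Hence there is an $M$-linear, $C_0$-colinear retraction $p:P\to Q$. It defines an $M$-linear, $C$-colinear map
\[\Theta:P\to Q\Box_{C_0}C,\qquad\Theta(u)=p(u\sw0)\ot u\sw1 .\]
The socle of the target is $Q\Box_{C_0}C_0$, and $\Theta$ maps $Q$ bijectively onto it. So $\Theta$ is injective. Its image is an injective comodule containing the socle, so $\Theta$ is an isomorphism.

Since $Q$ is projective, $M\ot Q\to Q$ has an $M$-linear, $C_0$-colinear section. Applying $-\Box_{C_0}C$ and $\Theta$ gives an $M$-linear, $C$-colinear section $\sigma_0$ of $M\ot P\to P$. It remains to normalise it. The element $\sigma_0(1)$ is coinvariant, so $\omega=1\ot1-\sigma_0(1)$ lies in $\Omega^1M$. As $P/M$ is projective, there is a left $M$-linear $\phi:P\to M$ with $\phi(1)=1$. With $j$ from Lemma~\ref{doi}, put
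\[\sigma(u)=\sigma_0(u)+\phi(u\sw0)\,\omega\,j(u\sw1).\]
The added term is $M$-linear and colinear, lies in $(\Omega^1M)P$, and equals $\omega$ at $u=1$. So $\sigma$ satisfies Lemma~\ref{sigma}.
\end{proof}

The theorem gives a criterion over every field, because (i) holds over $k$ if and only if it holds over $\bar k$. Indeed, a section $\sigma$ extends to $\bar k$. Conversely, a section over $\bar k$ descends on applying to the scalars a $k$-linear map $\bar k\to k$ that fixes $1$.

The next result is the counterpart for connections of \cite[Theorem~8.6]{Sk}, where the same finiteness conditions give projectivity of Hopf modules.

\begin{corollary}\label{smooth}
Let $\psi$ be bijective, the coradical of $C$ coseparable, and $P$ faithfully flat over $M$ on both sides. If $M$ has finite weak global dimension, or $C$ has finite global dimension, then a strong connection exists.
\end{corollary}
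\begin{proof}
Right flatness and $\chi$ give $P\ot_ME(V)\cong(P\ot_MP)\Box_CV\cong P\ot V$. By faithful flatness $E$ is exact, so $P$ is injective. An injective resolution of $V$ yields, for each $d$, an exact sequence
\[0\to E(V)\to E(I^0)\to\cdots\to E(I^{d-1})\to E(V')\to0 .\]
For injective $I$, the module $E(I)$ is a summand of a sum of copies of $P$, hence flat. For large $d$, either $E(V')$ has flat dimension at most $d$, or $V'$ is injective. In both cases $E(V)$ is flat, so (ii) holds.
\end{proof}

\Sec{Homogeneous bundles}

Now let $P$ be a Hopf algebra with bijective antipode $S$. Let $\pi:P\to C$ be a surjection of right $P$-module coalgebras, with action $\ra$ on $C$ and $e=\pi(1)$. Then $\psi(c\ot u)=u\sw1\ot c\ra u\sw2$ is a bijective entwining, and $M=P^{\co}$ is a left coideal subalgebra. If $\ker\pi=M^+P$ we obtain a coalgebra bundle, called homogeneous \cite[Section~3]{BM}.

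For a right $C$-comodule $Y$ and a right $P$-comodule $W$, we make $Y\ot W$ a $C$-comodule by $y\ot w\mapsto y\sw0\ot w\sw0\ot y\sw1\ra w\sw1$, and likewise on the left. A {\em Hopf module} will mean a left $M$-module and left $P$-comodule with $(mx)\sw{-1}\ot(mx)\sw0=m\sw1x\sw{-1}\ot m\sw2x\sw0$. Each $E(V)$ is one. We need the following results, which appear in \cite{Sk} with left and right interchanged.
\begin{itemize}
\item[(T1)] The maps $M\mapsto P/M^+P$ and $C\mapsto P^{\co}$ are inverse bijections between the left coideal subalgebras over which $P$ is right (respectively left) faithfully flat and the quotient right module coalgebras over which $P$ is right (respectively left) faithfully coflat \cite{Tak,MW}, \cite[Theorem~1.7]{Sk}.
\item[(T2)] If $P$ is right faithfully flat over $M$, then $E$ is an equivalence from left $C$-comodules to Hopf modules \cite[Theorem~1]{Tak}.
\item[(T3)] If all Hopf modules are projective over $M$, then $P$ is faithfully flat over $M$ on both sides \cite[Lemma~8.1]{Sk}.
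\item[(T4)] If the bundle is homogeneous and $P$ is left flat over $M$, then every finite-dimensional left $C$-comodule embeds in a left $P$-comodule \cite[Theorem~4.6]{Sk}.
\end{itemize}

\begin{theorem}\label{hom}
Consider a homogeneous bundle.
\begin{itemize}
\item[(a)] If it has a strong connection, all Hopf modules are projective over $M$. The converse holds if $k$ is perfect.
\item[(b)] Let $k$ be perfect and let $P$ have finite global dimension. A strong connection exists if and only if $P$ is faithfully flat over $M$ on both sides and $M$ has finite left global dimension.
\item[(c)] If $C$ is coseparable, there is a left-invariant strong connection. Conversely, if $P$ is cosemisimple and there is any strong connection, then $C$ is coseparable.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The first assertion follows from Theorem~\ref{main} and (T2). For the converse, (T3) and (T1) show that $P$ is injective. Each $E(V)$ is a Hopf module, so condition (ii) of Theorem~\ref{main} holds.

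(b) Sufficiency is Corollary~\ref{smooth}. Suppose that a strong connection exists. Theorem~\ref{main} gives faithful flatness. For a left $P$-module $Y$ and a left $M$-module $L$, let $M$ act on $Y\ot L$ by $m(y\ot l)=m\sw1y\ot m\sw2l$. Then $P\ot L$, with coaction $\Delta\ot\id$, is a Hopf module and so is projective by (a). Hence $Y\ot L$ is projective whenever $Y$ is. Tensoring a finite projective resolution of the trivial $P$-module with $L$ therefore gives a projective resolution of $L$ of the same length.

(c) The first assertion is essentially in \cite{BM,SS}. If $C$ is coseparable, all $C$-bicomodules are semisimple. So $\pi$ has a bicolinear section $i$, which can be chosen with $i(e)=1$. By \cite[Proposition~4.4]{BM}, the form $c\mapsto S(i(c)\sw1)\,{\rm d}\,i(c)\sw2$ is a left-invariant strong connection.

For the converse we may extend scalars to $\bar k$. Let $h$ be the normalised integral of $P$. For every right $C$-comodule $W$, the map $\id\ot h$ is a colinear retraction of $W\to W\ot P$, $w\mapsto w\ot1$. The entwined module $W\ot P$ is injective by Theorem~\ref{main}. So every $W$ is injective, and $C$ is cosemisimple over $\bar k$.
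\end{proof}

\Sec{Faithful flatness on one side only}

Corollary~\ref{smooth} assumes faithful flatness on both sides. We now show that, even for homogeneous bundles, one side does not imply the other. The example is obtained by gluing two copies of the Borel subgroup of $SL_2$ along half of the coordinate coalgebra.

Let $H_1=k[SL_2]$ be the commutative Hopf algebra with matrix generators $\alpha,\beta,\gamma,\delta$. Let $B=H_1/(\gamma)=k[z^{\pm1},x]$, where $z,x$ are the images of $\alpha,\beta$. Then $B$ is pointed, with group-likes $z^n$ and $\Delta x=z\ot x+x\ot z^{-1}$. Grade $B$ by $\deg z=\deg x=1$. Since $\Delta(B_n)\subseteq B_n\ot\bigoplus_{m\le n}B_m$, we have
\[B=D\oplus B',\qquad D=\bigoplus_{n\le0}B_n,\qquad B'=\bigoplus_{n>0}B_n,\]
where $D$ is a subcoalgebra and $B'$ is a right coideal.

Put $H_2=B$ and let $P=H_1*H_2$ be the free product. It is a Hopf algebra with $S^2=\id$. For $i=1,2$ let $C_i=D\oplus B'_i$ be a copy of $B$, made a right $H_i$-module coalgebra by multiplication. Define $C$ as the pushout of right $P$-modules
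\[C_1\ot_{H_1}P\longleftarrow D\ot P\longrightarrow C_2\ot_{H_2}P .\]
Both arrows are coalgebra maps, so $C$ is a right $P$-module coalgebra. It is generated by $e=1\in D$. Thus $\pi(u)=e\ra u$ is a surjection as in Section~3. We write $z_i^n$ for the group-likes of $C_i$. For $n\le0$ the two coincide and are written $z^n$.

For $r\ge1$ let $L^1_r=H_2^+\ot H_1^+\ot\cdots$ and $L^2_r=H_1^+\ot H_2^+\ot\cdots$ be the alternating products with $r$ factors, and let $L_0^i=k$. Then $P=k\oplus\bigoplus_{r\ge1}(L_r^1\oplus L_r^2)$. The following normal form is proved by the usual argument of van der Waerden.

\begin{lemma}\label{nf}
The action gives an isomorphism $D\oplus\bigoplus_{i,\,r\ge0}B'_i\ot L^i_r\cong C$.
\end{lemma}
\begin{proof}
Call the left side $N$. Let $N_i$ be the sum of those $B'_l\ot L^l_r$ whose last tensor factor has index different from $i$. Then $N=C_i\oplus(N_i\ot H_i)$, which is a right $H_i$-module. So $N$ is a $P$-module containing each $C_i$ as an $H_i$-submodule, and we obtain a module map $C\to N$. The map $N\to C$ is $H_i$-linear for both $i$. Both composites are the identity on $C_1+C_2$, which generates both modules.
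\end{proof}

Let $P[r]$ be the span of products of $r$ elements of $H_1\cup H_2$, with $P[0]=k$. Let $G^i_r=P[r-1]\oplus L^i_r$, which is the product $H_2H_1\cdots$ or $H_1H_2\cdots$ of $r$ factors. These are subcoalgebras of $P$. The subcoalgebra $C[r]=(C_1+C_2)\ra P[r]$ is the sum of $D$ and the terms $B'_i\ot L^i_m$ with $m\le r$. For $r\ge1$ the action is a map of right $C$-comodules $\bigoplus_iB'_i\ot G^i_r\to C[r]$. It sends $B'_i\ot P[r-1]$ into $C[r-1]$, and by Lemma~\ref{nf} it induces an isomorphism
\begin{equation}\label{layer}
\bigoplus_iB'_i\ot\bigl(G^i_r/P[r-1]\bigr)\cong C[r]/C[r-1].
\end{equation}

\begin{lemma}\label{right}
As a right $C$-comodule, $P$ is an injective cogenerator.
\end{lemma}
\begin{proof}
Let $Y$ be a right $C$-comodule and $W\subseteq W'$ right $P$-comodules. We first show that every colinear $f:Y\ot W\to P$ extends to $Y\ot W'$. The tensor product $W\ot P$ is an injective $P$-comodule, so $w\mapsto w\ot1$ extends to a $P$-colinear map $W'\to W\ot P$. Tensor this map with $Y$ and compose with the $C$-colinear map $y\ot w\ot u\mapsto f(y\ot w)u$. The result extends $f$.

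By (\ref{layer}), $C[r]$ is the pushout of $C[r-1]$ along the inclusions $B'_i\ot P[r-1]\subseteq B'_i\ot G^i_r$. So every colinear map $C[r-1]\to P$ extends to $C[r]$. On $C[0]=C_2\oplus B'_1$, start with the map that is the inclusion $C_2=H_2\subseteq P$ on the first summand and zero on the second. We obtain a colinear $j:C\to P$ with $j(e)=1$. By Lemma~\ref{doi}, $P$ is injective.

Call a right $C$-comodule {\em good} if each of its simple subcomodules embeds in $P$. Since $P$ is injective, a good comodule $Y$ embeds in a direct sum of copies of $P$. Then, for any $P$-comodule $W$, the comodule $Y\ot W$ embeds in a $P$-comodule and so is good.

Now $C_2\subseteq P$ is good, and hence so is $B'_2$. The simple subcomodules of $B_1'$ are the lines $kz_1^n$ with $n>0$. These are isomorphic to $k\alpha^n\subseteq P$, so $B'_1$ is good. Thus $C[0]$ and all the layers (\ref{layer}) are good. Every simple comodule embeds in $C$, hence in one of these, hence in $P$.
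\end{proof}

\begin{lemma}\label{left}
The left $C$-comodule $kz_1$ does not embed in $P$.
\end{lemma}
\begin{proof}
Call a nontrivial simple left $H_i$-comodule a {\em letter} of type $i$. Call a tensor product of letters of alternating types a {\em word}. As a left $P$-comodule, $P[r]/P[r-1]$ is a sum of two tensor products of the comodules $H_i/k$. Each finite-dimensional subcomodule therefore lies in one that is filtered by tensor products of simple $H_1$- and $H_2$-comodules. Such a product is filtered by words: delete trivial factors, replace adjacent factors of the same type by the composition factors of their product, and repeat. So it suffices to show that $kz_1$ embeds in no word. This is clear for the empty word, which is $ke$.

We claim that a word with last letter $v$ of type $i$ has a filtration, as a left $C$-comodule, with factors of the following two kinds:
\begin{itemize}
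\item[(1)] $kz^n\ot v$ with $n\le0$;
\item[(2)] $kz_l^n\ot w$ with $n>0$, where $w$ is a nonempty word whose first letter is not of type $l$ and whose last letter is of type $i$.
\end{itemize}
A single letter is of kind (1) with $n=0$. Now append a letter of the other type. Factors of kind (2) remain of kind (2). A factor of kind (1) is a $C_i$-comodule, so it is filtered by lines $kz_i^m$. After the new letter is appended, these give kind (1) if $m\le0$ and kind (2) if $m>0$. This proves the claim.

It remains to see that no factor contains $kz_1$. In kind (2), let $A_1,\dots,A_r$ be the coefficient coalgebras of the letters of $w$. None contains $1$, so each maps injectively to the relevant $H_j/k$. By (\ref{layer}), the coalgebra $z_l^n\ra(A_1\cdots A_r)$ meets $C[r-1]$ trivially, so it does not contain $z_1$.

In kind (1) with $i=2$, the coefficients lie in $C_2$, which does not contain $z_1$. In kind (1) with $i=1$, an embedding of $kz_1$ would give a line of weight $z^{1-n}$ in the left $B$-comodule $v\subseteq k[SL_2]$. A function spanning such a line is invariant under left multiplication by upper unitriangular matrices. It is therefore a polynomial in $\gamma,\delta$, and its weight is $z^{-m}$ with $m\ge0$. This contradicts $1-n>0$.
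\end{proof}

\begin{theorem}\label{asym}
Over any field, the Hopf algebra $P=k[SL_2]*k[z^{\pm1},x]$ has a left coideal subalgebra $M$ such that $P$ is faithfully flat as a right $M$-module and is not flat as a left $M$-module. The corresponding homogeneous bundle has no strong connection.
\end{theorem}
\begin{proof}
Take $M=P^{\co}$. By Lemma~\ref{right} and (T1), $P$ is right faithfully flat over $M$ and $C=P/M^+P$. Every left $P$-comodule embeds in a direct sum of copies of $P$. So Lemma~\ref{left} and (T4) show that $P$ is not left flat. Theorem~\ref{main} then excludes a strong connection.
\end{proof}

\Sec{Monopoles on quantum 2-spheres at all parameters}

Let $q\in k^\times$ and $s\in k$ be arbitrary. Let $P=SU_q(2)$ be the Hopf algebra over $k$ generated by the entries of $T=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$, with relations
\begin{gather*}
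\alpha\beta=q\beta\alpha,\quad\alpha\gamma=q\gamma\alpha,\quad\beta\delta=q\delta\beta,\quad\gamma\delta=q\delta\gamma,\quad\beta\gamma=\gamma\beta,\\
\alpha\delta-q\beta\gamma=\delta\alpha-q^{-1}\beta\gamma=1 .
\end{gather*}
Put $a_t=\alpha+t\beta$ and $c_t=\gamma+t\delta$. Direct expansion gives
\begin{equation}\label{ac}
a_ua_t=a_{qt}a_{u/q},\qquad a_uc_t-qc_ua_t=t-qu .
\end{equation}
With $K_0=\left(\begin{smallmatrix}1&s\\s&s^2\end{smallmatrix}\right)$, the generators $\xi,\eta,\zeta$ of the Podle\'s sphere $M=S^2_{q,s}$ in \cite[Section~6]{BM} are given by
\[K=TK_0T^{-1}=\begin{pmatrix}a_s\\c_s\end{pmatrix}\bigl(\delta-qs\gamma,\ s\alpha-q^{-1}\beta\bigr)=\begin{pmatrix}1-\zeta&\xi\\-\eta&s^2+q^{-2}\zeta\end{pmatrix}.\]
Since $\Delta K_{ij}=\sum T_{ia}S(T_{bj})\ot K_{ab}$, the algebra $M$ is a left coideal. With $f(\zeta)=(\zeta-1)(\zeta+s^2)$, the identity $K^2=(1+s^2)K$ reads
\begin{equation}\label{gwa}
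\xi\zeta=q^2\zeta\xi,\quad\eta\zeta=q^{-2}\zeta\eta,\quad\xi\eta=f(\zeta),\quad\eta\xi=f(q^{-2}\zeta).
\end{equation}

We use two symmetries. First, replacing $s\ne0$ by $-1/s$ replaces $K$ by $s^{-2}(1+s^2-K)$, so it does not change $M$. Second, the transposition $\theta:\beta\leftrightarrow\gamma$ is an algebra automorphism and a coalgebra anti-automorphism. Hence $\tau=S\theta$ reverses the product and preserves the coproduct. It exchanges the entries of the column and the row displayed above, so $\tau(K_{ij})=K_{ji}$ and $\tau(M)=M$. Thus $\tau$ interchanges left and right $M$-module properties.

Let $C=P/M^+P$. Let $P[N]$ be the span of products of $N$ generators, so that $P[N-2]\subseteq P[N]$, and put $C[N]=\pi(P[N])$. Let $V_N$ be the right coideal with basis $\alpha^{N-j}\beta^j$, $0\le j\le N$.

\begin{lemma}\label{base}
The coalgebra $C$ is cocommutative. If $s\ne0$, then $\pi:V_N\to C[N]$ is an isomorphism of right $C$-comodules. For all $s$ we have $P^{\co}=M$, this algebra has basis $\zeta^j\xi^i$, $\zeta^j\eta^{i+1}$ with $i,j\ge0$, and (\ref{gwa}) are defining relations.
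\end{lemma}
\begin{proof}
The right ideal $M^+P$ is generated by the entries of $(K-K_0)T=TK_0-K_0T$. Equivalently, it is generated by $\beta-\gamma$ and $w_s$, where
\[w_t=t(\alpha-\delta)+(t^2-1)\beta .\]
The element $\beta-\gamma$ is normal, so $C=R/w_sR$ for the algebra $R=P/(\beta-\gamma)P$. As $\theta$ induces the identity on $R$, the coalgebra $C$ is cocommutative.

The algebra $R$ has basis $\beta^j\alpha^i$, $\beta^j\delta^{i+1}$. It is graded by parity and filtered by degree. In ${\rm gr}\,R$ a basis monomial is determined by its degree and by the exponent of $\alpha$ minus that of $\delta$. The product of two basis monomials is a nonzero multiple of a third. So ${\rm gr}\,R$ is a domain. The image $R[N]$ of $P[N]$ has dimension $\binom{N+2}2$, and $w_sR\cap R[N]=w_sR[N-1]$. Hence $\dim C[N]=N+1$.

Let $s\ne0$. Since $\alpha\delta=\delta\alpha+(q-q^{-1})\beta^2$ in $R$, the monomials $\delta^a\beta^b\alpha^c$ with $a+b+c=N$ span $R[N]$, and reordering does not raise the number of $\delta$'s. Modulo $w_sR$, a leading $\delta$ may be replaced by $\alpha+(s-s^{-1})\beta$. Induction on $a$ gives $\pi(V_N)=C[N]$, and the dimensions agree. In particular $V_N^{\co}\cong ke\cap C[N]$ has dimension $1$ for even $N$ and $0$ for odd $N$.

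Let $A$ be the quantum plane $x_1x_2=qx_2x_1$. The assignment $T_{ij}\mapsto x_i\ot x_j$ identifies $P[N]/P[N-2]$ with $A_N\ot A_N$. Indeed it is onto, and both sides have dimension $(N+1)^2$ by the standard basis of $P$. The right coaction is on the second factor, so
\begin{equation}\label{gr}
P[N]/P[N-2]\cong V_N^{\oplus(N+1)} .
\end{equation}
Hence there are no odd coinvariants, and $\dim P[2n]^{\co}\le(n+1)^2$.

The symbols of $\xi,\zeta,\eta$ are nonzero multiples of $x_1^2\ot\varphi$, $x_1x_2\ot\varphi$ and $x_2^2\ot\varphi$, where $\varphi=(x_1+sx_2)(x_2-qsx_1)$. Since $A$ is a domain, the stated monomials are linearly independent. Exactly $(n+1)^2$ of them have degree at most $n$, and they lie in $P[2n]^{\co}$. So they form a basis of $P^{\co}=M$. The relations (\ref{gwa}) reduce any monomial to this basis.

For $s=0$ we have $C=k[z^{\pm1}]$. The coinvariants are spanned by the basis monomials $\alpha^i\beta^{i+j}\gamma^j$ and $\delta^i\beta^j\gamma^{i+j}$ of $P$. These are nonzero multiples of $\zeta^j\xi^i$ and $\zeta^j\eta^i$, so the same conclusions hold.
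\end{proof}

So there is a homogeneous bundle over $S^2_{q,s}$ for all parameters. The next lemma uses the group-likes of \cite[Proposition~6.1]{BM}, without the assertion that they form a basis.

\begin{lemma}\label{gl}
Let $s\ne0$. There are group-likes $g_n\in C$, $n\in\Z$, with $g_0=e$, such that for $t=q^ns$
\[g_n\ra w_t=0,\qquad g_n\ra a_t=g_{n+1},\qquad g_n\ra a_{-1/t}=g_{n-1}.\]
The composition factors of $V_N$ over $C$ are $kg_N,kg_{N-2},\dots,kg_{-N}$. If $1+q^{2n}s^2\ne0$ for all $n\in\Z$, then the $g_n$ span $C$.
\end{lemma}
\begin{proof}
We compute in $R$, where $w_t=ta_t-c_t$ and $w_{-1/t}=-t^{-2}w_t$. By (\ref{ac}) and by direct expansion,
\[a_tw_{qt}=qw_ta_{qt},\qquad a_t(\delta-qt\beta)=1-qw_t\beta .\]
Say that a group-like $g$ has type $t\ne0$ if $g\ra w_t=0$. It then also has type $-1/t$, and $g\ra(\delta-t\beta)=g\ra a_{-1/t}$. The matrix $G=g\ra T$ is multiplicative and satisfies $G\binom1t=(g\ra a_t)\binom1t$. So $g'=g\ra a_t$ is group-like. The two identities above show that $g'$ has type $qt$ and that $g'\ra a_{-1/(qt)}=g$. Iterating from $e$, which has types $s$ and $-1/s$, gives the $g_n$.

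The comodule $kg_n\ot V_1$ has matrix $G=g_n\ra T$. It contains $kg_{n+1}$, and the trace of $G$ is $g_n\ra(a_t+\delta-t\beta)=g_{n+1}+g_{n-1}$. So the quotient is $kg_{n-1}$. There are exact sequences of $P$-comodules
\[0\to V_{N-1}\to V_N\ot V_1\to V_{N+1}\to0,\]
given by $v\mapsto v\alpha\ot\beta-qv\beta\ot\alpha$ and by multiplication. The composition factors of $V_N$ follow by induction.

If $1+t^2\ne0$, the vectors $\binom1t$ and $\binom1{-1/t}$ are independent, so the entries of $G$ lie in the span of $g_{n\pm1}$. If this holds for every $n$, the span of the $g_n$ is a submodule containing $e$, and so equals $C$.
\end{proof}

\begin{theorem}\label{pod}
Let $k$ be any field, $q\in k^\times$ and $s\in k$.
\begin{itemize}
\item[(a)] The bundle over $S^2_{q,s}$ has a strong connection if and only if $1+q^{2n}s^2\ne0$ for all $n\in\Z$. It then has a left-invariant one.
\item[(b)] $SU_q(2)$ is left, equivalently right, faithfully flat over $S^2_{q,s}$ if and only if $1+q^{2n}s^2\ne0$ for all $n\in\Z\setminus\{0\}$.
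\end{itemize}
\end{theorem}
\begin{proof}
{\em Case 1: $1+q^{2n}s^2\ne0$ for all $n$.} By Lemma~\ref{gl}, or directly if $s=0$, the coalgebra $C$ is spanned by group-likes. Theorem~\ref{hom}(c) gives a left-invariant strong connection, and Theorem~\ref{main} gives faithful flatness.

{\em Case 2: $1+q^{2n}s^2=0$ for some $n\ne0$.} Replacing $s$ by $-1/s$ if necessary, assume that $s^2=-q^{-2m}$ with $m\ge1$. By Lemma~\ref{base} there is an $M$-module $L$ (cf.\ \cite{HK}) with basis $v_0,\dots,v_{m-1}$ and
\[\zeta v_j=q^{-2j}v_j,\qquad\xi v_j=v_{j+1},\qquad\eta v_j=f(q^{-2j})v_{j-1},\]
where $v_{-1}=v_m=0$. We show that the generator $v=1\ot v_0$ of $P\ot_ML$ is zero.

The first column $T\binom1s(\delta-qs\gamma)$ of $K$ kills $v$. Since $T$ is invertible, $c_rv=0$, where $r=-1/(qs)$. By (\ref{ac}), $c_ty=0$ implies $c_ua_ty=(u-t/q)y$ for all $u$. In particular $c_{t/q}a_ty=0$ and $\delta a_ty=y$. Iterating,
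\[v=\delta^{2m}\,a_{q^{1-2m}r}\cdots a_{q^{-1}r}a_r\,v .\]
On the other hand $\xi=sa_sa_r$, and induction with (\ref{ac}) gives
\[\xi^m=s^m\,a_sa_{qs}\cdots a_{q^{m-1}s}\;a_{q^{1-m}r}\cdots a_{q^{-1}r}a_r .\]
As $s=q^{1-2m}r$, the two products agree. Hence $v=s^{-m}\delta^{2m}\xi^mv=0$. So $P$ is not right faithfully flat, and by $\tau$ it is not left faithfully flat. By Theorem~\ref{main} there is no strong connection.

{\em Case 3: $s^2=-1$ and $q$ is not a root of unity.} This is the only case left. Here $-1/s=s$, so $g_{-n}=g_n$.

The $g_n$ with $n\ge0$ are distinct. Suppose instead that $g_n=g_m$ with $0\le n<m$, and put $t=q^ns$, $t'=q^ms$. The determinant of the coefficients of $w_t,w_{t'}$ is $(t'-t)(1+tt')\ne0$, so $\beta$ and $\alpha-\delta$ both kill $g_n$. Then $g_n\ra R$ is a quotient of the two-dimensional space $R/(\beta R+(\alpha-\delta)R)$. But $g_n\ra R$ contains $e$, so it is the infinite-dimensional space $C$. This is a contradiction.

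By Lemmas~\ref{base} and \ref{gl}, $C$ is pointed and cocommutative. It is therefore the direct sum of its irreducible components $D_n\ni g_n$, $n\ge0$. The dimension of $D_n\cap C[N]$ is the multiplicity of $kg_n$ in $V_N$. It is zero unless $N\ge n$ and $N\equiv n$ modulo $2$. In that range it is $1$ for $n=0$ and $2$ for $n>0$, independently of $N$. Hence $V_N\cong C[N]$ is a sum of whole components, and so is injective. By (\ref{gr}), the right $C$-comodule $P$ is a direct sum of copies of the $V_N$, all of which occur. So $P$ is an injective cogenerator. By (T1) and $\tau$, it is faithfully flat over $M$ on both sides.

It remains to exclude a strong connection. The row module $M^2$ is a Hopf module under $m\mapsto\Delta(m)(T\ot1)$. The formula for $\Delta K$ shows that right multiplication by $K$ is colinear. So $M^2/M^2K$ is a Hopf module. If it were projective, there would be $Y\in M_2(M)$ with $KYK=K$.

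Grade $M$ by $\deg\xi=1$, $\deg\eta=-1$ and $\deg\zeta=0$. Its components of degree $0,1,-1$ are $k[\zeta]$, $k[\zeta]\xi$ and $\eta k[\zeta]$. The part of degree zero of $(KYK)_{11}$ therefore has the form
\[(1-\zeta)^2p_1+\xi\eta\,p_2(1-\zeta)-(1-\zeta)p_3\,\xi\eta-\xi p_4\eta,\qquad p_i\in k[\zeta].\]
Now $\xi\eta=(\zeta-1)^2$ and $\xi p_4(\zeta)\eta=p_4(q^2\zeta)\xi\eta$. So this expression is divisible by $(\zeta-1)^2$ and cannot equal $K_{11}=1-\zeta$. Thus $M^2/M^2K$ is not projective. By Theorem~\ref{hom}(a) there is no strong connection.
\end{proof}

\begin{corollary}
Let $s^2=-1$ and let $q$ not be a root of unity. Then $SU_q(2)$ is faithfully flat over $S^2_{q,s}$ on both sides, but the bundle has no strong connection. There are finitely presented left and right relative Hopf modules that are not projective over $S^2_{q,s}$.
\end{corollary}
\begin{proof}
This is Case~3 above. The right-handed Hopf module is obtained by twisting $M^2/M^2K$ with $\tau$.
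\end{proof}

This answers \cite[Question~1.9]{Mas} in the negative, as well as its two-sided version raised in \cite{Sk}. It also shows that the finiteness hypothesis in Corollary~\ref{smooth} cannot be dropped. That corollary forces this sphere to have infinite global dimension, in agreement with the known behaviour of generalised Weyl algebras whose defining polynomial has a double root \cite{Bav}.

\end{document}
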